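# INSTANTANEOUS BETHE–SALPETER EQUATION: ELEMENTARY MATRICES AND CONVERGENT TWO-SIDED MASS BOUNDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing analytic matrix representations of the instantaneous Bethe–Salpeter equation rely on truncated intermediate expansions and come without error bounds. We treat a time-component Lorentz-vector kernel with a linear-plus-Coulomb potential, for arbitrary nonvanishing constituent masses and arbitrary spin. The equation is converted into an eigenvalue problem for two real symmetric matrices whose entries are exact and elementary. Its eigenvalues yield upper bounds on all bound-state masses, and a second finite matrix yields lower bounds. For $2N+1$ radial functions per component, the two bounds differ by $O(e^{-c\sqrt N})$. Any $c<\pi/2$ is admissible if the Coulomb coupling does not exceed one. By contrast, the customary Laguerre expansion of the pseudoscalar ground state cannot converge faster than every power of the basis size.

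## 1 Introduction

Many relativistic descriptions of mesons rest on the instantaneous Bethe–Salpeter, or Salpeter, equation [1]. Solving it is awkward because the potential appears between energy projectors, which are irrational functions of the momentum.

Lucha, Maung Maung, and Schöberl obtained an analytically known matrix for this equation, first for massless constituents [2] and then for pseudoscalar states of two constituents of equal mass [3]. They re-expand the momentum-dependent factors in Laguerre functions and truncate these series, so the matrix elements are themselves approximate. The same device is used in Refs. [4,5] and in the later studies [6,7]. We know of no error bound or convergence rate for these schemes. Two-sided bounds exist for the *spinless* Salpeter equation [8] and for Schrödinger operators [9], but they do not cover the constrained, indefinite problem posed by the full equation.

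Here we eliminate the intermediate expansions, admit unequal masses and any spin, and enclose every mass between bounds that converge faster than any power of the matrix size. The tools come from several sources: Lagaë's variational principle [10], the penalty method [11], lower bounds by truncation [12] and by residuals [13], dilation analyticity [14], and even-tempered bases, whose root-exponential convergence is known in nonrelativistic quantum chemistry [15].

## 2 Salpeter Equation as an Elementary Matrix Equation

We make two assumptions:

- The constituents propagate freely, with arbitrary effective masses $m_1,m_2>0$.
- The kernel has the structure $\gamma^0\otimes\gamma^0$, with $V(r)=\lambda r-\kappa/r$, where $\lambda>0$ and $0\le\kappa<4/\pi$.

The Salpeter amplitude $\chi(\mathbf k)$ is a $4\times4$ matrix. We use the scalar product $\langle\chi,\chi'\rangle=\int d^3k\,\mathrm{Tr}\,\chi^\dagger\chi'$ and its norm $\|\cdot\|$, and write $k=|\mathbf k|$, $r=|\mathbf x|$, $\mathbf x=i\nabla_{\mathbf k}$. For $f=1,2$ define

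$$H_1\chi=(\boldsymbol\alpha\cdot\mathbf k+\beta m_1)\chi,\quad H_2\chi=\chi(\boldsymbol\alpha\cdot\mathbf k+\beta m_2),\quad E_f=\sqrt{k^2+m_f^2},\quad S_f=H_f/E_f .$$

The $S_f$ are commuting Hermitian involutions. With

$$W=E_1+E_2,\quad S=S_1S_2,\quad \Sigma=\tfrac12(S_1-S_2),\quad \Pi=\Sigma^2=\tfrac12(1-S),\quad \Pi^\perp=1-\Pi,$$

the Salpeter equation [4,5,10] reads

$$\Pi\,(W+V)\,\chi=M\,\Sigma\,\chi,\qquad \Pi\chi=\chi. \tag{1}$$

For $m_1=m_2$ and $\chi=(\Psi_2+\Psi_1S_1)\gamma^0\gamma_5$, with radial $\Psi_1,\Psi_2$, this is the system of Ref. [3].

Kato's inequality $1/r\le\pi k/2$ [16] and $W\ge2k$ imply

$$q(\chi)\equiv\langle\chi,(W+V)\chi\rangle\ge\langle\chi,(gW+\lambda r)\chi\rangle,\qquad g\equiv1-\frac{\pi\kappa}{4}>0. \tag{2}$$

Thus $q$ is equivalent to the squared norm $\|\chi\|_Q^2=\langle\chi,(W+r)\chi\rangle$. The corresponding space $Q$ is compactly embedded in $L^2$ and is preserved by $\Pi$ (Appendix A). On $\Pi Q$, with scalar product $q$, the form of $\Sigma$ defines a compact self-adjoint operator with eigenvalues $1/M$.

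We fix the spin $J$ and its projection $J_3$. The physical masses $0<M_1\le M_2\le\dots$ in this sector obey

$$\frac1{M_n}=\max_{\substack{\mathcal D\subset\Pi Q\\ \dim \mathcal D=n}}\ \min_{0\ne\chi\in \mathcal D}\frac{\langle\chi,\Sigma\chi\rangle}{q(\chi)}. \tag{3}$$

Equivalently, the number of masses below $L\ge0$ equals the number of negative directions of $q-L\Sigma$ on $\Pi Q$.

To separate the angles, write $\boldsymbol\alpha=\rho_1\otimes\boldsymbol\sigma$ and $\beta=\rho_3\otimes1$, with Pauli matrices $\rho_i$ and $\sigma_i$. Then $\chi$ consists of four $2\times2$ blocks. With $Y=Y_{JJ_3}(\hat{\mathbf k})$, let

$$e_1=Y,\qquad e_2=\boldsymbol\sigma\cdot\hat{\mathbf k}\,Y,\qquad e_3=\frac{\boldsymbol\sigma\cdot\nabla_\Omega Y}{\sqrt{J(J+1)}},\qquad e_4=\boldsymbol\sigma\cdot\hat{\mathbf k}\,e_3,$$

and put $w_-=\sqrt{J/(2J+1)}$, $w_+=\sqrt{(J+1)/(2J+1)}$. We expand each block in the orthonormal functions

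$$\tfrac1{\sqrt2}\,\big(e_1,\ \ e_4,\ \ w_-e_2+w_+e_3,\ \ w_+e_2-w_-e_3\big),$$

which have orbital angular momenta $J,J,J-1,J+1$. For $J=0$ the second and third are absent. Left ($+$) and right ($-$) multiplication by $\boldsymbol\sigma\cdot\hat{\mathbf k}$ interchange $e_1\leftrightarrow e_2$ and $e_3\leftrightarrow\pm e_4$, and are therefore represented by

$$A_\pm=\begin{pmatrix}0&0&w_-&w_+\\0&0&\pm w_+&\mp w_-\\w_-&\pm w_+&0&0\\w_+&\mp w_-&0&0\end{pmatrix}.$$

We label the resulting 16 channels (8 for $J=0$) by $a$, with orbital angular momenta $\ell_a$. In this basis $H_f=kP_f+m_fR_f$, where

$$P_1=\rho_1\otimes1\otimes A_+,\quad R_1=\rho_3\otimes1\otimes1,\quad P_2=1\otimes\rho_1\otimes A_-,\quad R_2=1\otimes\rho_3\otimes1 .$$

In each channel we use the functions $r^\ell e^{-\mu_jr}$, whose Fourier–Bessel transforms are

$$\phi_j^{(\ell)}(k)=\sqrt{\frac2\pi}\,\frac{2^{\ell+1}(\ell+1)!\,\mu_j\,k^\ell}{(k^2+\mu_j^2)^{\ell+2}},\qquad \mu_j=\mu\,e^{\pi j/\sqrt N},\quad |j|\le N. \tag{4}$$

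The scale $\mu>0$ is arbitrary. These functions span a space $\mathcal X_N$ of dimension $16(2N+1)$, or half that for $J=0$. Parity splits it into two equal parts.

The essential step is *not* to project the basis functions. Instead we penalize violations of the constraint, replacing $q$ by

$$q_t(X)=q(X)+t\,\langle X,W\Pi^\perp X\rangle,\qquad t>0.$$

The potential then acts on pure exponentials. Moreover, the weight $W$ removes the product $E_1E_2$ that would lead to elliptic integrals:

$$W+tW\Pi^\perp=\sum_{f=1}^2\frac1{E_f}\left[\Big(1+\frac t2\Big)(k^2+m_f^2)+\frac t2\,H_1H_2\right].$$

All matrix elements thus reduce to

$$V^{(\ell)}_{ij}=\frac{\lambda\,(2\ell+3)!}{(\mu_i+\mu_j)^{2\ell+4}}-\frac{\kappa\,(2\ell+1)!}{(\mu_i+\mu_j)^{2\ell+2}},\qquad I_f^{(p)}=\int_0^\infty\frac{dk\,k^{2+p}}{E_f}\,\phi_i^{(\ell_a)}\phi_j^{(\ell_b)} .$$

The matrices $\mathcal M$ of $q_t$ and $\mathcal N$ of $\Sigma$ are

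$$\begin{aligned}
\mathcal M_{ai,bj}={}&\delta_{ab}V^{(\ell_a)}_{ij}+\Big(1+\frac t2\Big)\delta_{ab}\sum_f\big(I_f^{(2)}+m_f^2I_f^{(0)}\big)\\
&+\frac t2\sum_f\Big[P_1P_2\,I_f^{(2)}+(m_2P_1R_2+m_1R_1P_2)\,I_f^{(1)}+m_1m_2R_1R_2\,I_f^{(0)}\Big]_{ab},\\
\mathcal N_{ai,bj}={}&\frac12\sum_f(-1)^{f+1}\Big[P_f\,I_f^{(1)}+m_fR_f\,I_f^{(0)}\Big]_{ab}.
\end{aligned}\tag{5}$$

In every nonvanishing term, $s=(\ell_a+\ell_b+p+2)/2$ is an integer. Appendix A shows that

$$I_f^{(p)}=-\frac{8\,(-2)^{\ell_a+\ell_b}}{\pi}\,\mu_i\mu_j\;\partial_x^{\ell_a+1}\partial_y^{\ell_b+1}\,\frac{(-x)^su_f(x)-(-y)^su_f(y)}{x-y}\bigg|_{x=\mu_i^2,\ y=\mu_j^2}, \tag{6}$$

where

$$u_f(x)=\frac{\arccos(\sqrt x/m_f)}{\sqrt{x\,(m_f^2-x)}}\quad(x<m_f^2),\qquad u_f(x)=\frac{\operatorname{arcosh}(\sqrt x/m_f)}{\sqrt{x\,(x-m_f^2)}}\quad(x>m_f^2).$$

The cases $x=y$ and $x=m_f^2$ are understood as limits. As a check, take $\ell_a=\ell_b=p=0$ and $\mu_i=\mu_j=m_f=m$. After multiplication by the normalization factor $4m^3$, Eq. (6) gives $256/(105\pi m)$, the coefficient $e_{00}(m)$ of Ref. [3].

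The matrix $\mathcal M$ is positive definite, and we arrive at the eigenvalue problem

$$\mathcal N\,v=\tau\,\mathcal M\,v,\qquad \tau_1\ge\tau_2\ge\dots\ . \tag{7}$$

No series has been truncated in its entries. The parameters $\lambda$, $\kappa$, and $t$ enter linearly.

## 3 Upper and Lower Bounds on the Masses

**Upper bounds.** The commutator $[r,\Pi]$ is bounded (Appendix A):

$$\|[r,\Pi]\|\le\frac12\Big(3+\frac4\pi\Big)\Big(\frac1{m_1}+\frac1{m_2}\Big). \tag{8}$$

We use $\Pi^\perp r\Pi=[r,\Pi]\Pi$ and $W\ge m_1+m_2$ for the linear term, and Kato's inequality for the Coulomb term. This gives

$$|\langle\Pi^\perp X,V\Pi X\rangle|\le\zeta\,\|W^{1/2}\Pi^\perp X\|\,\|W^{1/2}\Pi X\|,\qquad \zeta\equiv\frac{\pi\kappa}4+\Big(3+\frac4\pi\Big)\frac{\lambda}{2m_1m_2}.$$

Now insert $X=\Pi X+\Pi^\perp X$ into $q_t$, drop $q(\Pi^\perp X)\ge0$, and complete the square. By Eq. (2),

$$q_t(X)\ge q(\Pi X)-\frac{\zeta^2}t\|W^{1/2}\Pi X\|^2\ge\Big(1-\frac{\zeta^2}{gt}\Big)\,q(\Pi X).$$

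Suppose $t>\zeta^2/g$ and $\tau_n>0$. Then $\langle X,\Sigma X\rangle\ge\tau_nq_t(X)$ on an $n$-dimensional subspace of $\mathcal X_N$. Since $\langle X,\Sigma X\rangle=\langle\Pi X,\Sigma\Pi X\rangle$, the projector $\Pi$ is injective on this subspace. Applying Eq. (3) to its image, we obtain

$$M_n\le\overline M_n\equiv\frac1{\big(1-\zeta^2/(gt)\big)\,\tau_n}. \tag{9}$$

We set $\overline M_n=\infty$ if the two conditions are not met.

**Lower bounds.** Fix a number $L_*\ge M_n$, for instance from Eq. (9). Put $\nu=L_*/(2g)$ and choose an integer $K\ge L_*^2/(4g\lambda)$. In each channel consider the Coulomb Sturmian functions

$$s_j(r)\propto r^\ell e^{-\nu r}L^{(2\ell+1)}_{j-\ell-1}(2\nu r),\qquad (k^2+\nu^2)\,s_j=\frac{2\nu j}{r}\,s_j,\qquad j\ge\ell+1.$$

We normalize them so that the functions $r^{-1/2}s_j$ form an orthonormal basis. This basis diagonalizes $r^{-1/2}(k^2+\nu^2)^{-1}r^{-1/2}$, with eigenvalues $1/(2\nu j)$. Hence, as quadratic forms,

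$$r=\sum_j|s_j\rangle\langle s_j|,\qquad \frac1{k^2+\nu^2}=\sum_j\frac{|s_j\rangle\langle s_j|}{2\nu j}.$$

Define the finite-rank operator

$$F=\lambda\sum_{\rm channels}\ \sum_{j<K}\Big(\frac Kj-1\Big)|s_j\rangle\langle s_j|\equiv\sum_i|f_i\rangle\langle f_i| .$$

The two expansions show that $\lambda r+F\ge2\lambda\nu K/(k^2+\nu^2)$. Furthermore,

$$gk+\frac{2\lambda\nu K}{k^2+\nu^2}\ge gk+\frac{L_*\nu^2}{k^2+\nu^2}=L_*+\frac{gk\,(k-\nu)^2}{k^2+\nu^2}\ge L_* .$$

Together with Eq. (2) and $\Sigma\le1$, this yields

$$G_L\equiv W+V-L\Sigma+F\ge\frac g2\,W,\qquad 0\le L\le L_*. \tag{10}$$

Because also $G_L\ge W+V-L$, the form of $G_L$ is coercive on $Q$.

For a coefficient vector $z$, put $f_z=\sum_iz_if_i$ and define a Hermitian matrix $B(L)$ by

$$z^\dagger B(L)\,z=\max_{\chi\in\Pi Q}\big[\,2\,\mathrm{Re}\langle f_z,\chi\rangle-\langle\chi,G_L\chi\rangle\,\big]. \tag{11}$$

The maximizer $\chi_{L,z}$ solves $\Pi G_L\chi=\Pi f_z$. Since $q-L\Sigma=G_L-F$, the Birman–Schwinger principle applies: *the number of masses below $L$ equals the number of eigenvalues of $B(L)$ above one.*

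It remains to bound $B(L)$ from above. For $X\in\mathcal X_N$, let $Z=f_z-G_LX$ and write $\chi=X+e$, so that $\Pi^\perp e=-\Pi^\perp X$. The bracket in Eq. (11) equals

$$2\,\mathrm{Re}\langle f_z,X\rangle-\langle X,G_LX\rangle+2\,\mathrm{Re}\langle Z,e\rangle-\langle e,G_Le\rangle .$$

By Eq. (10), $\langle e,G_Le\rangle\ge\frac g2\|W^{1/2}\Pi e\|^2$. Maximizing over $\Pi e$, we find

$$z^\dagger B(L)z\le\mathcal B_L(z,X)\equiv2\,\mathrm{Re}\langle f_z,X\rangle-\langle X,G_LX\rangle-2\,\mathrm{Re}\langle Z,\Pi^\perp X\rangle+\frac2g\,\|W^{-1/2}\Pi Z\|^2. \tag{12}$$

Thus $\mathcal B_L$ is a nonnegative Hermitian form in finitely many variables. Its minimum over $X$ defines, as a Schur complement, a matrix $\overline B(L)\ge B(L)$.

The radial parts of $f_i$, $X$, and $VX$ are all $k^\ell$ times rational functions of $k^2$. The coefficients of $\mathcal B_L$ are therefore built from one-dimensional integrals of rational functions of $k^2$, $E_1$, and $E_2$. These are elementary for $m_1=m_2$, and involve complete elliptic integrals otherwise.

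Call $L\in[0,L_*]$ *accepted* if $\overline B(L)$ has fewer than $n$ eigenvalues above one. Fewer than $n$ masses lie below an accepted $L$. Consequently,

$$M_n\ge\underline M_n\equiv\sup\big(\{0\}\cup\{L\ \text{accepted}\}\big). \tag{13}$$

The bounds (9) and (13) hold for any finite set of distinct exponents $\mu_j>0$. The particular choice (4) matters only for the rate.

## 4 Rate of Convergence

Let $\varepsilon_\kappa=\frac12$ for $\kappa\le1$. For $1<\kappa<4/\pi$, let $\varepsilon_\kappa$ be the root in $(0,\frac12)$ of $\kappa\tan(\pi\varepsilon/2)=2\varepsilon$. Fix

$$0<c<\pi\varepsilon_\kappa,\qquad \delta_N\equiv e^{-c\sqrt N}.$$

Below, $C$ denotes varying constants independent of $N$ and $t$. We work with the norm

$$\|X\|_+^2=\langle X,WX\rangle+\|rX\|^2,$$

which controls both $\|X\|_Q$ and $\|W^{-1/2}G_LX\|$. Appendices B and C prove that for all $z$ and $L\in[0,L_*]$ there is $X_{L,z}\in\mathcal X_N$, linear in $z$, with

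$$\|X_{L,z}-\chi_{L,z}\|_+\le C\,\delta_N\,|z|. \tag{14}$$

This estimate includes the bound states: a solution $\chi$ of Eq. (1) with $0<M\le L_*$ equals $\chi_{L,z}$ for $L=M$ and $f_z=F\chi$.

For the upper bound, approximate the first $n$ amplitudes by Eq. (14) and extend the map $\chi\mapsto X$ linearly to their span. Since $\Pi^\perp X=\Pi^\perp(X-\chi)$, we have on this span

$$q_t(X)\le(1+C\delta_N+Ct\delta_N^2)\,q(\chi),\qquad \langle X,\Sigma X\rangle\ge(M_n^{-1}-C\delta_N)\,q(\chi).$$

For large $N$, the min–max principle gives $1/\tau_n\le M_n(1+C\delta_N+Ct\delta_N^2)$. With $t=1/\delta_N$, Eq. (9) then yields $\overline M_n\le M_n+C\delta_N$.

For the lower bound, note that Eq. (12) becomes an equality at $X=\chi_{L,z}$, where $\Pi Z=0$ and $\Pi^\perp X=0$. The form $\mathcal B_L$ is bounded with respect to $|z|$ and $\|X\|_+$. Hence Eq. (14) implies

$$\overline B(L)\le B(L)+\delta',\qquad \delta'=C\delta_N,$$

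uniformly in $L$. For $\delta'<1$, the number of eigenvalues of $\overline B(L)$ above one is thus at most the number of negative directions, on $\Pi Q$, of

$$G_L-\frac F{1-\delta'}=q-L\Sigma-\frac{\delta'}{1-\delta'}\,F .$$

Since $F$ is bounded, for large $N$ this form is at least $(1-C\delta_N)\,q-L\Sigma$. The latter has fewer than $n$ negative directions whenever $L\le(1-C\delta_N)M_n$. All such $L$ are accepted and no $L>M_n$ is, so bisection in $L$ finds a lower bound of this accuracy.

We have proved the following.

**Theorem.** *Let $m_1,m_2,\lambda,\mu>0$ and $0\le\kappa<4/\pi$. For every spin $J$, every level $n$, and every $N\ge1$,*

$$\underline M_n\le M_n\le\overline M_n .$$

*If $0<c<\pi\varepsilon_\kappa$, $t=e^{c\sqrt N}$, and $L_*\ge M_n$ and $K$ are held fixed, then*

$$\overline M_n-\underline M_n=O\big(e^{-c\sqrt N}\big)\qquad(N\to\infty).$$

*For $\kappa\le1$, and in particular for the linear potential, every $c<\pi/2$ is admissible.*

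The change of basis is essential. Consider the $0^{-+}$ ground state for $\kappa=0$ and $m_1=m_2$, the example of Ref. [3]. By Eq. (14), the basis (4) approximates its amplitude with error $O(e^{-c\sqrt N})$. For the Laguerre basis with any fixed scale, Appendix D shows that there is a $p$ such that the distance of $\Psi_2$ from the span of the first $d$ functions exceeds $d^{-p}$ for infinitely many $d$.

## 5 Summary, Conclusions, and Outlook

For the linear-plus-Coulomb potential, the full Salpeter equation leads to the matrices (5), with elementary entries, for all positive constituent masses and all spins. Together with Eq. (12), they enclose each bound-state mass in an interval that shrinks root-exponentially with the matrix size. Both endpoints are computable, so the constants in the convergence estimate are not needed to certify a mass.

We do not claim that the exponent $c$ or the spacing of the $\mu_j$ is optimal, and we report no numerical evaluation. For large $N$ the basis is nearly linearly dependent, so an implementation will need extended precision. Natural next steps are Lorentz-scalar admixtures to the kernel and the more general power-law potentials allowed in Ref. [3].

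## Appendix A: Some Useful Integrals and Estimates

**Kinetic integrals.** The substitution $v=k/E_f$ gives

$$\int_0^\infty\frac{dk}{E_f\,(k^2+x)}=\int_0^1\frac{dv}{x+(m_f^2-x)v^2}=u_f(x).$$

Next, the difference of the two expressions

$$\frac1{x-y}\left[\frac{(-x)^s}{k^2+x}-\frac{(-y)^s}{k^2+y}\right]\qquad\text{and}\qquad-\frac{k^{2s}}{(k^2+x)(k^2+y)}$$

is a polynomial in $x,y$ of degree at most $s-2<\ell_a+\ell_b+2$. It is annihilated by $\partial_x^{\ell_a+1}\partial_y^{\ell_b+1}$. Applying these derivatives and integrating with $dk/E_f$ gives Eq. (6).

**The commutator.** In configuration space, $S_f$ is convolution with $(-i\boldsymbol\alpha\cdot\nabla+\beta m)U$, acting from the left or right. Here $m=m_f$ and $U(r)=mK_1(mr)/(2\pi^2r)$. Since $\big||\mathbf x|-|\mathbf x'|\big|\le|\mathbf x-\mathbf x'|$, Young's inequality gives

$$\|[r,S_f]\|\le\int d^3x\;r\,\big(|U'|+|mU|\big). \tag{15}$$

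For $m>0$ the function $U$ is positive and decreasing, so $\int d^3x\,r|U'|=3\int d^3x\,U=3/m$. From $\int_0^\infty x^2K_1(x)\,dx=2$ we get $\int d^3x\,r\,mU=4/(\pi m)$. This proves Eq. (8).

The integral (15) remains finite, locally uniformly, for complex $m$ with $\mathrm{Re}\,m>0$. Thus $S_f$ preserves the domain of $r$ and, by interpolation, that of $r^{1/2}$. As it commutes with $W$, it is bounded on $Q$.

**The Coulomb term.** The momentum-space kernel of $1/r$ is $1/(2\pi^2|\mathbf k-\mathbf k'|^2)$. For $0<\varepsilon\le\frac12$,

$$\int\frac{d^3k'}{2\pi^2}\frac{k'^{-2\mp\varepsilon}}{|\mathbf k-\mathbf k'|^2}=\frac{k^{-1\mp\varepsilon}}\pi\int_0^\infty\frac{du}{u^{1\pm\varepsilon}}\ln\left|\frac{1+u}{1-u}\right|=\frac{\tan(\pi\varepsilon/2)}{\varepsilon}\,k^{-1\mp\varepsilon}.$$

Schur's test with the function $k^{-3/2}$ yields

$$\|k^{\varepsilon-1/2}\,r^{-1}\,k^{-\varepsilon-1/2}\|\le\frac{\tan(\pi\varepsilon/2)}\varepsilon. \tag{16}$$

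We also use the Hardy inequalities $\|r^{-1}\chi\|\le2\|k\chi\|$ and $\|k^{-b}\chi\|\le C_b\|r^b\chi\|$ for $0\le b<\frac32$ [16].

## Appendix B: Analyticity and Decay of the Amplitudes

Let $\chi=\chi_{L,z}$ and $(D_\theta\chi)(\mathbf k)=e^{3\theta/2}\chi(e^\theta\mathbf k)$. We show that $\chi_\theta=D_\theta\chi$ extends holomorphically, with values in $Q$, to the strip $|\mathrm{Im}\,\theta|<\pi/2$. We also show that for $0<\varepsilon<\varepsilon_\kappa$,

$$\|k^{1/2+\varepsilon}\chi_\theta\|+\|k^{-1-\varepsilon}\chi_\theta\|\le C|z|. \tag{17}$$

All estimates are uniform for $L\in[0,L_*]$ and for $\theta$ in compact subsets of the strip.

**Analyticity.** The operator

$$\mathcal G=\tfrac12(G_L+SG_LS)=\Pi G_L\Pi+\Pi^\perp G_L\Pi^\perp$$

is coercive on $Q$, and $\mathcal G\chi=\Pi f_z$. Conjugation with $D_\theta$ acts as follows:

- It replaces $m_f$ by $e^{-\theta}m_f$ in $S$, $\Sigma$, and $W$, and multiplies $W$ by $e^\theta$.
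- It replaces $r$ by $e^{-\theta}r$.
- It moves the poles of the rational functions $f_i$ to $k^2=-e^{-2\theta}\nu^2$.

Every ingredient therefore continues holomorphically to the strip. We write

$$\mathcal G_\theta=\mathcal G^0_\theta+\mathcal G^1_\theta,\qquad \mathcal G^0_\theta=e^\theta\Big[W-\frac\kappa2\big(r^{-1}+Sr^{-1}S\big)\Big]+e^{-\theta}\lambda r,$$

with undilated $W$ and $S$ in $\mathcal G^0_\theta$.

The remainder $\mathcal G^1_\theta$ is bounded on $L^2$. Indeed, $W_\theta-e^\theta W$, $\Sigma_\theta$, and $F_\theta$ are bounded. So is $S_\theta rS_\theta-r=S_\theta[r,S_\theta]$, by Eq. (15). Finally, $S_\theta-S=O(1/(1+k))$, so Hardy's inequality bounds

$$S_\theta r^{-1}S_\theta-Sr^{-1}S=(S_\theta-S)\,r^{-1}S_\theta+S\,r^{-1}(S_\theta-S).$$

Since $\mathrm{Re}\,e^{\pm\theta}>0$, Kato's inequality shows that the real part of $\mathcal G^0_\theta$ is coercive on $Q$. Hence $\mathcal G^0_\theta:Q\to Q^*$ is invertible, and $(\mathcal G_\theta^0)^{-1}\mathcal G^1_\theta$ is compact on $Q$.

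The operator $\mathcal G_0$ is invertible. By the analytic Fredholm theorem [17], the set of $\theta$ where $\mathcal G_\theta$ is not invertible is discrete. This set is invariant under real shifts, because $\mathcal G_{\theta+s}=D_s\mathcal G_\theta D_s^{-1}$ for real $s$. It is therefore empty, and

$$\chi_\theta=\mathcal G_\theta^{-1}(\Pi f_z)_\theta$$

is the required continuation. Uniformity follows from the continuity of the inverse in $(\theta,L)$.

**Small momenta.** In this step $Q$ comprises all angular momenta, which does not affect the coercivity of $\mathcal G^0_\theta$. Let $T_{\mathbf p}=e^{i\mathbf p\cdot\mathbf x}$, with $|\mathbf p|\le1$. These momentum translations are uniformly bounded on $Q$ and commute with $V$.

They change $W_\theta$, $\Sigma_\theta$, and $F_\theta$ by bounded operators of norm $O(|\mathbf p|)$. They change $S_\theta$ by a matrix function of $\mathbf k$ that is $O(|\mathbf p|)$ together with its gradient. Such a function, and its adjoint, have norm $O(|\mathbf p|)$ on $Q$. Thus $[\mathcal G_\theta,T_{\mathbf p}]$ is $O(|\mathbf p|)$ as a map $Q\to Q^*$.

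Since $\nabla_{\mathbf k}(\Pi f_z)_\theta\in L^2$, the difference quotient $u=(T_{\mathbf p}-1)\chi_\theta/|\mathbf p|$ obeys $\|\mathcal G_\theta u\|_{Q^*}\le C|z|$. Coercivity of $\mathcal G^0_\theta$ gives

$$\|u\|_Q^2\le C|z|\,\|u\|_Q+C\|u\|^2 .$$

In configuration space $|u|\le r|\chi_\theta|$. Splitting the integral at $r=1/\eta$ gives $\|u\|^2\le\eta\|u\|_Q^2+\eta^{-2}\|\chi_\theta\|^2$. For small $\eta$ we conclude that $\|u\|_Q\le C|z|$. Letting $\mathbf p\to0$ along the coordinate axes, we obtain

$$\|x_i\chi_\theta\|_Q\le C|z|,\qquad i=1,2,3. \tag{18}$$

In particular $\|r^{3/2}\chi_\theta\|\le C|z|$. Hardy's inequality with $b=1+\varepsilon$ now bounds the second term in Eq. (17).

**Large momenta.** We now know that $r\chi_\theta\in L^2$, and $W-2k$ is bounded. The equation for $\chi_\theta$ therefore takes the form

$$\Big[2k-\frac\kappa2\big(r^{-1}+Sr^{-1}S\big)\Big]\chi_\theta=2\,\Xi,\qquad \|\Xi\|\le C|z| .$$

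By Kato's inequality, also $\|k^{-1/2}\Xi\|\le C|z|$. Hence $\|k^{\varepsilon-1/2}\Xi\|\le C|z|$. The equation can be written as

$$(1-\mathcal K)\,k^{1/2}\chi_\theta=k^{-1/2}\Xi,\qquad \mathcal K=\frac\kappa4\,k^{-1/2}\big(r^{-1}+Sr^{-1}S\big)k^{-1/2}.$$

The unitary operator $S$ commutes with $k$. Kato's inequality and Eq. (16) thus give

$$\|\mathcal K\|\le\frac{\pi\kappa}4<1,\qquad \|k^\varepsilon\mathcal Kk^{-\varepsilon}\|\le\frac{\kappa\tan(\pi\varepsilon/2)}{2\varepsilon}<1 .$$

The Neumann series for $k^{1/2}\chi_\theta$ converges both in $L^2$ and with the weight $k^\varepsilon$. This bounds the first term in Eq. (17).

## Appendix C: The "Even-Tempered" Basis

We prove Eq. (14) channel by channel, for $|z|=1$. Choose $\varepsilon<\varepsilon_\kappa$ and $0<\vartheta<\pi/2$ with $2\varepsilon\vartheta>c$. For a radial component $\varphi(k)$ of $\chi_{L,z}$, with orbital angular momentum $\ell$, put

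$$\psi(y)=e^{3y/2}\varphi(\mu e^y),\qquad \hat\psi(\xi)=\int dy\,e^{-i\xi y}\psi(y),\qquad \xi'\equiv\mathrm{Re}\,\xi .$$

Dilations translate $y$, so $\hat\psi_\theta(\xi)=e^{i\xi\theta}\hat\psi(\xi)$. Use Eq. (17) at $\theta=\pm i\vartheta$, with a slightly larger $\varepsilon$, and the Cauchy–Schwarz inequality. It follows that $\hat\psi$ is holomorphic in the strip $-1-\varepsilon\le\mathrm{Im}\,\xi\le\frac12+\varepsilon$, where

$$|\hat\psi(\xi)|\le Ce^{-\vartheta|\xi'|}.$$

All bounds on functions of $\xi$ below refer to this strip.

In a given channel, $\|r\varphi\|^2=\int dk\,\big(k^2|\varphi'|^2+\ell(\ell+1)|\varphi|^2\big)$. Also $W\le C(k+k^{-2})$. Plancherel's theorem therefore gives, for any radial function,

$$\|\varphi\|_+^2\le C\int_{\mathrm{Im}\,\xi=1/2}|\hat\psi|^2\,d\xi'+C\int_{\mathrm{Im}\,\xi=-1}(1+\xi'^2)\,|\hat\psi|^2\,d\xi' . \tag{19}$$

Up to constant factors, the basis functions (4) become the translates $\Phi(y-j\Delta)$, with $\Delta=\pi/\sqrt N$ and

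$$\Phi(y)=\frac{e^{(\ell+3/2)y}}{(1+e^{2y})^{\ell+2}},\qquad \hat\Phi(\xi)=\frac{\Gamma\big(\frac{\ell+3/2-i\xi}2\big)\,\Gamma\big(\frac{\ell+5/2+i\xi}2\big)}{2\,(\ell+1)!}.$$

The function $\hat\Phi$ has no zeros or poles in the strip. By Stirling's formula, $|\hat\Phi|$ lies between two positive multiples of $(1+|\xi'|)^{\ell+1}e^{-\pi|\xi'|/2}$.

Put $\Omega=2\varepsilon\sqrt N\le\sqrt N$ and introduce the entire cutoff

$$\omega(\xi)=\frac1{\sqrt\pi}\int_{-\Omega}^{\Omega}du\,e^{-(\xi-u)^2},\qquad |\omega|\le Ce^{-(|\xi'|-\Omega)_+^2},\qquad |1-\omega|\le Ce^{-(\Omega-|\xi'|)_+^2}.$$

Define $h$ by $\hat h=\omega\hat\psi/\hat\Phi$. Then

$$|\hat h(\xi)|\le Ce^{(\pi/2-\vartheta)|\xi'|-(|\xi'|-\Omega)_+^2}\le Ce^{(\pi-\vartheta)\Omega-\pi|\xi'|/2}. \tag{20}$$

Shifting the contour of the inverse transform to the edges of the strip, and using the first bound in Eq. (20), we find

$$|h(y)|\le Ce^{(\pi/2-\vartheta)\Omega}\min\big(e^{-(1/2+\varepsilon)y},\,e^{(1+\varepsilon)y}\big). \tag{21}$$

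Our approximation, which is linear in $\psi$, is

$$\psi_N(y)=\Delta\sum_{|j|\le N}h(j\Delta)\,\Phi(y-j\Delta).$$

By Poisson's formula, the sum over *all* integers $j$ has the transform $\hat\Phi(\xi)\sum_{l\in\mathbb Z}\hat h(\xi+2l\sqrt N)$. The error thus has three parts, which we estimate by Eq. (19).

1. *Cutoff.* The term $l=0$ differs from $\hat\psi$ by $(1-\omega)\hat\psi$, whose modulus is at most $Ce^{-\vartheta\max(\Omega,|\xi'|)}$. It contributes at most $CNe^{-\vartheta\Omega}$.

2. *Aliasing.* By Eq. (20), a term with $l\ne0$ is bounded by
$$C(1+|\xi'|)^{\ell+1}\,e^{(\pi-\vartheta)\Omega}\,e^{-\frac\pi2(|\xi'|+|\xi'+2l\sqrt N|)} .$$
Its norm is at most $C(|l|\sqrt N)^{\ell+3}e^{(\pi-\vartheta)\Omega-\pi|l|\sqrt N}$. As $\Omega\le\sqrt N$, these terms together contribute at most $CN^{\ell+2}e^{-\vartheta\Omega}$.

3. *Truncation.* The $j$th translate has norm at most $C\max(e^{j\Delta/2},e^{-j\Delta})$. By Eq. (21), the terms with $|j|>N$ contribute at most $Ce^{(\pi/2-\vartheta)\Omega-\varepsilon N\Delta}=Ce^{-\vartheta\Omega}$.

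Since $\vartheta\Omega=2\varepsilon\vartheta\sqrt N$ and $2\varepsilon\vartheta>c$, the total error is at most $Ce^{-c\sqrt N}$. This proves Eq. (14).

## Appendix D: Comparison with the Laguerre Basis

Let $\kappa=0$, $m_1=m_2=m$, and $E=\sqrt{k^2+m^2}$. A real $0^{-+}$ ground state maximizes

$$\frac{2\,\langle\Psi_1,\Psi_2\rangle}{q_0(\Psi_2)+q_0(m\Psi_1/E)+\sum_iq_0(k_i\Psi_1/E)},\qquad q_0(\psi)=\langle\psi,(2E+\lambda r)\psi\rangle .$$

We use the representation [18]

$$\langle\psi,r\psi\rangle=\frac1{2\pi^2}\iint d^3k\,d^3k'\,\frac{|\psi(\mathbf k)-\psi(\mathbf k')|^2}{|\mathbf k-\mathbf k'|^4}.$$

Replacing $\Psi_1,\Psi_2$ by their moduli does not decrease the numerator. It does not increase the last term of the denominator, because $\hat{\mathbf k}\cdot\hat{\mathbf k}'/|\mathbf k-\mathbf k'|^4$ has a positive angular average. It strictly lowers the first or second term if $\Psi_2$ or $\Psi_1$ changes sign. Up to a common sign, therefore,

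$$\Psi_1(k)\ge0,\qquad \Psi_2(k)\ge0 .$$

By Eq. (18), $x_i\chi$ belongs to the configuration-space Sobolev space $H^{1/2}$. Multiplication by $x_i/r$ is bounded on $L^2$ and, by Hardy's inequality, on $H^1$. It is therefore bounded on $H^{1/2}$, so $r\chi\in H^{1/2}$. Equation (1), written as $W\chi=M\Sigma\chi-\lambda\Pi r\chi$, now gives

$$k^{3/2}\Psi_1\in L^2(\mathbb R^3). \tag{22}$$

Suppose the Laguerre coefficients of $\Psi_2$ decayed faster than every power. Derivatives of the Laguerre functions, multiplied by powers of $r$, have suprema growing only polynomially in the index. The configuration-space function $\tilde\Psi_2(r)$ would then be smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives.

For any such function $\tilde\psi$, integration by parts gives

$$\psi(k)=-2\sqrt{2/\pi}\;\tilde\psi'(0)\,k^{-4}+O(k^{-6}).$$

Apply this to $\tilde\Psi_2$ and to $r\tilde\Psi_2$ in the equation $M\Psi_1=(2E+\lambda r)\Psi_2$:

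$$M\Psi_1(k)=-\sqrt{\frac2\pi}\left[\frac{4\,\tilde\Psi_2'(0)}{k^3}+\frac{2\lambda\,\tilde\Psi_2(0)}{k^4}\right]+O(k^{-5}).$$

Equation (22) forces $\tilde\Psi_2'(0)=0$. But $\tilde\Psi_2(0)$ is a positive multiple of $\int d^3k\,\Psi_2>0$. Hence $\Psi_1(k)<0$ for large $k$, a contradiction. The Laguerre coefficients, and with them the truncation errors, cannot decay faster than every power.
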